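\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Regular asymptotically flat black holes in 3D bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that three-dimensional bimetric theories contain regular black holes which obey the BMS fall-off conditions and have a nonzero central charge. For every ratio $\sigma\neq0,-1$ of the two Newton constants we construct a potential which admits a two-parameter family of such black holes, with positive entropy. Near the flat vacuum it equals any prescribed ghost-free potential with a massive graviton. For $\sigma<-3$ we also give a potential and a static black hole in closed form. For any potential, the energy and the central charge fix the product of temperature and entropy up to a sign. If both Newton constants are positive, the horizon must rotate against the total angular momentum.
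\end{abstract}

\maketitle

\section{Introduction}

In three dimensions, the asymptotic symmetries of a spacetime carry much information about its horizons. The Brown--Henneaux central charge \cite{BH} accounts for the entropy of black holes in anti-de Sitter space \cite{Strominger}. At null infinity the symmetry algebra is $bms_3$ \cite{ABS}. It is also centrally extended \cite{BC}, and a Cardy-like formula gives the entropy of flat cosmological horizons \cite{Barnich,BDFS}.

Asymptotically flat black holes are harder to find. In Einstein gravity they are excluded by the dominant energy condition \cite{Ida}. New Massive Gravity and its extensions have asymptotically locally flat ones \cite{OTT,AKT}, whose entropy has been studied holographically \cite{FH}. However, their $g_{uu}$ grows linearly with the radius, so they require relaxed boundary conditions \cite{BTTT}.

Another candidate is bigravity \cite{ISS}. In three dimensions it has black holes with AdS, warped and Lifshitz asymptotics \cite{BT,AAN,Goya}, and in four dimensions asymptotically flat hairy ones have been found numerically \cite{BCP,GV}. Gonz\'alez and Pino \cite{GP} found three-dimensional solutions with the standard fall-off at null infinity. They showed that the charges form the $bms_3$ algebra with central charge
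\begin{equation}\label{c}
c=\frac{3(1+\sigma)}{G},
\end{equation}
where $\sigma$ is the ratio of the two Newton constants. Their horizons meet the regularity conditions of \cite{BGP,DJ} only for $\sigma=-1$, where both $c$ and the entropy vanish. They suggested that these two zeros are related, and asked whether other potentials allow regular solutions with $c\neq0$. To our knowledge both questions have remained open.

Here we answer them. The main result is that regular asymptotically flat black holes with positive entropy exist for every $\sigma\neq0,-1$, for suitable potentials of the Pauli--Fierz class. This includes $\sigma>0$, where both kinetic terms have the usual sign and $c>0$. We also prove that, whatever the potential, a black hole whose two metrics have the same positive mass parameter has zero entropy if and only if $c=0$.

Section II sets up the stationary field equations. Section III displays a regular black hole in closed form. Section IV relates the entropy to the charges and derives two obstructions for $\sigma>0$. Section V contains the general construction.

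\section{Bigravity action}

We use the normalization of \cite{GP},
\begin{equation}\label{I}
I=\frac{1}{16\pi G}\int d^3x\Big[\sqrt{-g}\,R(g)+\sigma\sqrt{-f}\,R(f)-U\Big],\qquad U=\sqrt{-g}\,F(K),
\end{equation}
with $G>0$ and $\sigma\ne0$. Here $K=g^{-1}f$, and $F$ is a smooth function of the invariants $I_n=\frac1n\tr K^n$, $n=1,2,3$. Put $N=\sqrt{\det K}$ and $\Theta=\sum_n(\partial F/\partial I_n)K^n$, so that $\delta F=\tr(\Theta K^{-1}\delta K)$. In terms of the mixed Einstein tensors, the field equations are
\begin{equation}\label{eom}
\mathcal G(g)=\Theta-\tfrac12F,\qquad \sigma N\,\mathcal G(f)=-\Theta .
\end{equation}
Unit matrices are left implicit.

The ghost-free potentials \cite{dRGT,HR} are
\begin{equation}\label{HR}
F_0=2\sum_{n=0}^3\beta_n\,e_n(\sqrt K),
\end{equation}
where $e_n$ are the elementary symmetric polynomials and $\sqrt K$ is the principal root. The case $\beta_2=0$ is the metric form of zwei-dreibein gravity \cite{ZDG}. Flat space with $f=g$ is a solution with a massive Pauli--Fierz graviton when
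\begin{equation}\label{vac}
\beta_0+2\beta_1+\beta_2=\beta_1+2\beta_2+\beta_3=0,\qquad m^2\equiv(\beta_1+\beta_2)\frac{1+\sigma}{\sigma}>0 .
\end{equation}

Suppose that both metrics are invariant under two commuting vectors $\partial_a$, and let $X_{ab}=g(\partial_a,\partial_b)$ and $Y_{ab}=f(\partial_a,\partial_b)$. Following Cl\'ement \cite{Clement}, after a shift of the $x^a$ by functions of the radius each metric takes the form
\begin{equation}\label{ansatz}
dg^2=X_{ab}dx^adx^b-\frac{d\rho^2}{4\det X},\qquad
df^2=Y_{ab}dx^adx^b-\frac{d\tilde\rho^2}{4\det Y},\qquad d\tilde\rho=N\,d\rho .
\end{equation}
We call the pair \emph{circular} if the same shift works for both.

A bar will denote the adjugate of a $2\times2$ matrix, $\bar X=\tr X-X$. A dot is $d/d\rho$, and a prime is the derivative along proper radial distance. With $k=\frac12X^{-1}X'$, the Gauss--Codazzi equations give $\mathcal G^\rho{}_a=0$ and
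\begin{equation}\label{G}
\mathcal G^\rho{}_\rho=\det k=-\det\dot X,\qquad
(\mathcal G^a{}_b)=\overline{k'+k^2}=-\det\dot X-2\,\overline{\ddot X}\,X .
\end{equation}
These components are not affected by the shift.

Set $P=dX/d\rho$ and $Q=dY/d\tilde\rho$. The sum of equations \eqref{eom} is $\mathcal G(g)+\sigma N\mathcal G(f)=-F/2$. Whether or not the pair is circular, it implies
\begin{equation}\label{sum}
\bar X\dot P+\sigma\bar Y\dot Q=0,\qquad F=2(\det P+\sigma N\det Q).
\end{equation}
The first relation does not involve the potential. It says that
\begin{equation}\label{L}
L=\bar XP+\sigma\bar YQ\qquad\text{obeys}\qquad \dot L=\det P+\sigma N\det Q .
\end{equation}
Thus the trace-free part of $L$ is constant. This is the bimetric version of the $SL(2,\mathbb R)$ charge of \cite{Clement}.

For a circular pair, $\sqrt K$ consists of the block $W=\sqrt{X^{-1}Y}$ and a radial eigenvalue $z>0$. The equations of the theory \eqref{HR} are then
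\begin{equation}\label{HReq}
\mathcal G^\rho{}_\rho(g)=-\beta_0-\beta_1\tr W-\beta_2\det W,\qquad
(\mathcal G^a{}_b(g))=-(\beta_0+\beta_1z)-(\beta_1+\beta_2z)\bar W .
\end{equation}
Those for $\sigma\mathcal G(f)$ follow by $\beta_n\to\beta_{3-n}$ and $(W,z)\to(W^{-1},z^{-1})$.

\section{Exact solution and fall-off conditions}

The conditions of \cite{GP} at null infinity are
\begin{equation}\label{fall}
g_{uu},\,g_{u\phi}=O(1),\quad g_{ur}=-1+O(r^{-2}),\quad g_{rr}=O(r^{-3}),\quad g_{r\phi}=O(r^{-2}),\quad g_{\phi\phi}=r^2+O(1),
\end{equation}
and the same for $f$. They are understood as expansions in $1/r$ which may be differentiated.

By a \emph{regular asymptotically flat black hole} we mean a solution invariant under $\partial_u$ and $\partial_\phi$ which obeys \eqref{fall}, and in which both metrics extend smoothly through a common bifurcate Killing horizon. Outside the horizon the symmetry orbits are timelike surfaces for both metrics. We write the generator as $\chi=\partial_u+\Omega\partial_\phi$. The two surface gravities then have a common value $\kappa>0$ \cite{BGP,DJ}.

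The simplest example we have found is the following. With $\hat K=N^{-2/3}K$, define
\begin{equation}
x=\sqrt{3+\tr\hat K+\tr\hat K^{-1}}-3,\qquad x_\pm=\tr\hat K^{\pm1}-3-2x .
\end{equation}
Let $\ell$ be a length, $q_+=1+3\sigma$, $q_-=3+\sigma$ and $\mu=\sigma/[6(1+\sigma)^2\ell^2]$, and take
\begin{equation}\label{Uex}
U=2\mu\Big\{\sqrt{-g}\,\big[q_-(x+4)x_--8x\big]-\sqrt{-f}\,\big[q_+(x+4)x_+-8\sigma x\big]\Big\}.
\end{equation}
This potential is analytic at $f=g$. It starts there at cubic order, as does the one for which the solutions of \cite{GP} obey \eqref{fall}. For every $M>0$ it has the solution
\begin{eqnarray}
dg^2&=&-h\,du^2-2\,du\,dr+r^2d\phi^2,\label{gex}\\
df^2&=&y^{-1}\big(-h\,du^2-2\,du\,dr\big)+y^2r^2d\phi^2,\label{fex}
\end{eqnarray}
where
\begin{equation}\label{h}
y=\sqrt{1-\frac{M\ell^2}{r^2}},\qquad h=M\,\frac{q_-+q_+q_-\,y+\sigma q_+\,y^2}{3(1+\sigma)^2(1+y)} .
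\end{equation}

To check this, note that $K=\diag(y^{-1},y^{-1},y^2)$. Hence $N=1$, $x=(1-y)^2/y$ and $x_\pm=xy^{\pm1}$. Also $\rho=r^2$, $X=\diag(-h,\rho)$ and $Y=\diag(-H,\rho-M\ell^2)$, with $H=h/y$. Using $\dot y=(1-y^2)^2/(2M\ell^2y)$ one finds
\begin{eqnarray}
&\dot h=\mu\big[q_+(x+4)x_++8x\big],\qquad \sigma\dot H=-\mu\big[q_-(x+4)x_-+8\sigma x\big],&\nonumber\\
&2\rho\ddot h=-2\sigma\rho y^2\ddot H=-3\mu(x+4)(q_+x_++q_-x_-).&\label{der}
\end{eqnarray}
Since $\Theta$ is a polynomial in $K$, it has the form $\diag(\Theta_1,\Theta_1,\Theta_2)$. By \eqref{G} and \eqref{der}, the field equations reduce to
\begin{equation}
F=-2(\dot h+\sigma\dot H),\qquad \Theta_2-\Theta_1=2\rho\ddot h,\qquad \tr\Theta=-3\sigma\dot H+2\rho\ddot h .
\end{equation}
The first is read off from \eqref{Uex}. The second follows by differentiating it, because $\dot F=2(\Theta_2-\Theta_1)\dot y/y$. For the third, a rescaling of $K$ changes only $N$, so that $\tr\Theta=\frac32\partial_NF=-3\mu[q_+(x+4)x_+-8\sigma x]$, as required.

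At infinity $y=1+O(r^{-2})$ and $h\to M$, so \eqref{fall} holds. For $\sigma<-3$ the numerator in \eqref{h} is negative at $y=0$ and equals $6(1+\sigma)^2$ at $y=1$. It therefore has exactly one root $y_h$ in between, which is simple. The $(u,r)$ parts of the two metrics differ by the smooth positive factor $y^{-1}$, so the Kruskal coordinates of $g$ are regular for $f$ too. The singularity at $y=0$ lies behind the horizon.

Thus \eqref{gex} and \eqref{fex} describe a regular asymptotically flat black hole with $c\neq0$. For instance, $\sigma=-10/3$ gives $y_h=1/15$ and $c=-7/G$. The next section shows that the negative sign of $c$ is forced on a static solution of this kind with positive entropy.

\section{Canonical charges and entropy}

Since $U$ contains no derivatives, the surface integrals are sums of two Einstein--Hilbert ones \cite{BC}. The generators of \cite{GP} and the central charge \eqref{c} are therefore the same for all potentials. For a stationary solution let $g_{uu}\to-M_g$ and $g_{u\phi}\to-J_g$, and likewise for $f$. The energy, normalized to vanish on Minkowski space, and the angular momentum are
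\begin{equation}\label{EJ}
\mathcal E=\frac{c}{24}-\frac{M_g+\sigma M_f}{8G},\qquad \mathcal J=\frac{J_g+\sigma J_f}{4G}.
\end{equation}
Here $\mathcal J$ is the charge of $-\partial_\phi$, which is opposite to the convention of \cite{GP}. If the horizon has lengths $2\pi r_g$ and $2\pi r_f$ in the two metrics, its temperature and entropy are \cite{BGP}
\begin{equation}
T=\frac{\kappa}{2\pi},\qquad S=\frac{\pi(r_g+\sigma r_f)}{2G}.
\end{equation}

\emph{For any potential, a regular asymptotically flat black hole satisfies one of the following:}
\begin{eqnarray}
\Omega=0,&\qquad& TS=2\Big(\mathcal E-\frac c{24}\Big),\label{br1}\\
\Omega\neq0,&\qquad& TS=2\Big(\frac c{24}-\mathcal E\Big)=-\Omega\mathcal J.\label{br2}
\end{eqnarray}

To prove this we evaluate $L$ at both ends. At the horizon use the basis $(\chi,\partial_\phi)$. There $X=\diag(0,r_g^2)$ and $\kappa=-r_g\dot X_{\chi\chi}$, and similarly for $f$. So $L$ is upper triangular, with diagonal $(-4G\,TS,0)$. Hence $\chi$ is an eigenvector of its trace-free part, with eigenvalue $-2G\,TS$.

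At infinity use the basis $(\partial_u,\partial_\phi)$. By \eqref{fall}, $d\rho=2r(1+O(r^{-2}))dr$, $\dot X_{\phi\phi}\to1$, and the other entries of $\dot X$ are $O(r^{-3})$. Writing $M_{\rm t}=M_g+\sigma M_f$ and $J_{\rm t}=J_g+\sigma J_f$, the eigenvalue equation becomes
\begin{equation}
\begin{pmatrix}M_{\rm t}/2&J_{\rm t}\\0&-M_{\rm t}/2\end{pmatrix}\begin{pmatrix}1\\ \Omega\end{pmatrix}=-2G\,TS\begin{pmatrix}1\\ \Omega\end{pmatrix}.
\end{equation}
The first row is a Smarr relation of the form found in \cite{Clement}. Together with the second row it gives \eqref{br1} and \eqref{br2}.

This has two immediate consequences. First, if $M_g=M_f=M>0$, then $TS=-cM/12$ in the case \eqref{br1} and $TS=cM/12$ in the case \eqref{br2}. So the entropy vanishes exactly when the central charge does. The black holes of section III belong to \eqref{br1} and have $S>0$.

Second, let $\sigma>0$. Then $S>0$, while $M_g,M_f\geq0$ because the orbits are timelike at large $r$. This rules out \eqref{br1}. \emph{For $\sigma>0$ no potential admits a nonrotating horizon, and every regular asymptotically flat black hole has $\Omega\mathcal J<0$.}

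The rotating case is also restricted. \emph{If $\sigma>0$ and $\beta_1,\beta_2\geq0$, the theory \eqref{HR} has no circular regular asymptotically flat black hole on whose exterior $\partial_\phi$ is spacelike for both metrics.}

Indeed, $W=(X^{-1}Y+\det W)/\tr W$. So \eqref{G} and \eqref{HReq} give $-2\overline{\ddot X}X=b_0+b\,X^{-1}Y$, with a smooth function $b_0$ and $b=(\beta_1+\beta_2z)/\tr W\geq0$. Taking adjugates and using \eqref{sum},
\begin{equation}\label{lin}
2|\det X|\,\dot P=\big(b_0+b\,\tr X^{-1}Y\big)X-b\,Y,\qquad
2\sigma|\det Y|\,\dot Q=-b_0Y-b\det(X^{-1}Y)\,X .
\end{equation}
By a reflection we may assume $\Omega\geq0$. For each metric let $v(\rho)$ be the larger value of $v$ for which $\partial_u+v\partial_\phi$ is null. It tends to zero at infinity, and near the horizon $v-\Omega$ behaves as a positive multiple of $\sqrt{\rho-\rho_h}$. The maximum $v_*$ over both metrics and all $\rho$ is thus positive and attained at an interior point.

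The norms $n_g$ and $n_f$ of $\partial_u+v_*\partial_\phi$ are then nonnegative everywhere, and one of them has an interior zero. By \eqref{lin}, each obeys an inequality $d^2n/d\rho^2\leq\lambda n$ in its own radial coordinate, with $\lambda$ continuous. By the strong maximum principle, the one with a zero vanishes identically. This is impossible, since it grows like $v_*^2r^2$.

The maximum used here is a light ring, as in \cite{CH}. The signs in \eqref{lin} express the opposite null energies of the two sectors, noticed in \cite{BMV}.

\section{Black holes with either sign of the central charge}

We now come to the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\sigma\neq0,-1$, and let $F_0$ be any potential \eqref{HR} satisfying \eqref{vac}. There is a smooth function $\delta F(I_1,I_2,I_3)$, compactly supported away from the value of the invariants at $K=1$, such that the theory $F=F_0+\delta F$ has a two-parameter family of regular asymptotically flat black holes with $S>0$. Both metrics approach the same flat metric exponentially fast. They share a time function outside the horizon, and the circles just inside the future horizon are trapped for both. The horizon rotates if $c>0$, and does not if $c<0$.}
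\medskip

We first build two metrics which satisfy the first equation in \eqref{sum}, and then read off the potential. This inverse method is familiar for scalar hair \cite{BL}. The difficulty here is that for $c>0$ the horizon generator must be spacelike at infinity. The light cones have to turn over while the trace-free part of $L$ stays fixed. The two metrics achieve this by taking turns, much as a falling cat turns at fixed angular momentum \cite{Montgomery}.

We use circular pairs with Killing coordinates $(\tau,\psi)$, identified only at the end, and fix a unit of length. We write $X=(A,B,C)$ for $A\,d\tau^2+2B\,d\tau d\psi+C\,d\psi^2$, and $Y=(\tilde A,\tilde B,\tilde C)$. Flat space is $(-1,0,\rho)$, with $\rho=r^2$. We also set
\begin{equation}
\langle X,Y\rangle=B\tilde B-\tfrac12(A\tilde C+C\tilde A),
\end{equation}
so that $\langle X,X\rangle=-\det X$ and $\tr X^{-1}Y=2\langle X,Y\rangle/\langle X,X\rangle$.

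\subsection{The asymptotic region}

On flat space $b=-b_0=(\beta_1+\beta_2)/2$. Equations \eqref{lin} then have the linearized solution
\begin{equation}\label{mode}
\tilde B=\epsilon\,r\,\mathrm K_1(mr),\qquad B=-\sigma\tilde B ,
\end{equation}
where $\mathrm K_1$ is the Bessel function. The remaining linearized equations hold by parity under $\psi\to-\psi$. We claim that for small $\epsilon>0$ the theory $F_0$ has an exact solution on $r\geq1$ which differs from flat space plus \eqref{mode} by $O(\epsilon^2e^{-1.8mr})$, together with its derivatives.

Let $r$ be the proper distance of $g$. Write $X=e^T\eta e$ and $Y=\tilde e^T\eta\tilde e$, with $\eta=\diag(-1,1)$. Let $j=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The product $e\circ p=\tr(\bar ep)$ is symmetric, and left multiplication by $j$ is skew with respect to it. Consider the system
\begin{align}
e'&=p,& p'&=-(\beta_0+z\beta_1)e-(\beta_1+z\beta_2)\tilde e,\nonumber\\
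\tilde e'+\omega j\tilde e&=z\tilde p,& \sigma(\tilde p'+\omega j\tilde p)&=-(\beta_1+z\beta_2)e-(\beta_2+z\beta_3)\tilde e,\label{frame}
\end{align}
and the quantities
\begin{eqnarray}
&\mathcal C_1=p\circ p+\beta_0\,e\circ e+2\beta_1\,e\circ\tilde e+\beta_2\,\tilde e\circ\tilde e,\qquad
\mathcal C_2=\sigma\tilde p\circ\tilde p+\beta_1\,e\circ e+2\beta_2\,e\circ\tilde e+\beta_3\,\tilde e\circ\tilde e,&\nonumber\\
&\mathcal C_3=e\circ jp,\qquad \mathcal C_4=\sigma\tilde e\circ j\tilde p,\qquad \mathcal C_5=e\circ j\tilde e,\qquad \mathcal C_6=(\beta_1e+\beta_2\tilde e)\circ(\tilde p-p).&
\end{eqnarray}
Near flat space, $\mathcal C_3=\mathcal C_4=\mathcal C_5=0$ means that $e^{-1}p$ and $\tilde e^{-1}\tilde p$ are the two extrinsic curvatures and that $W=e^{-1}\tilde e$. In particular $k'+k^2=e^{-1}p'$. By \eqref{G}, the system \eqref{frame} together with $\mathcal C_1=\mathcal C_2=0$ is then \eqref{HReq} and its analogue for $f$. For arbitrary $z$ and $\omega$, \eqref{frame} gives
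\begin{equation}\label{prop}
\tfrac12\mathcal C_1'=z\mathcal C_6-\omega\beta_1\mathcal C_5,\qquad \tfrac12\mathcal C_2'=-\mathcal C_6-\omega\beta_2\mathcal C_5,\qquad \mathcal C_4'=-\mathcal C_3'=(\beta_1+z\beta_2)\mathcal C_5 .
\end{equation}

We fix $z$ and $\omega$ by the algebraic conditions $\mathcal C_5'=\mathcal C_6'=0$. Multiply the four matrices on the right by $\diag(1,1/r)$, so that flat space becomes $e=\tilde e=1$, $p=\tilde p=\diag(0,1/r)$. There
\begin{equation}
\partial_z\mathcal C_5'=0,\qquad \partial_\omega\mathcal C_5'=-2,\qquad \partial_z\mathcal C_6'=2(\beta_1+\beta_2)m^2\neq0 ,
\end{equation}
so the implicit function theorem applies uniformly for $r\ge1$. The deviation $\mathbf u$ from flat space then obeys $\mathbf u'=\mathbf A(r)\mathbf u+\mathbf n(r,\mathbf u)$. The term $\mathbf n$ is smooth and uniformly of second order in $\mathbf u$, and $\mathbf A(r)$ has a limit at infinity.

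In this limit $d=\delta\tilde e-\delta e$ and $q=\delta\tilde p-\delta p$ satisfy
\begin{equation}
d'=q-\tfrac12\tr(jq)\,j,\qquad q'=m^2\big(d-\tfrac12\tr d\big),
\end{equation}
while $\delta e'=\delta p$ and $(\delta p+\sigma\delta\tilde p)'=0$. The eigenvalues of $\mathbf A(\infty)$ are thus $0$ and $\pm m$. By Gronwall's inequality, the propagator of $\mathbf A$ obeys $\|\Phi(r,s)\|\leq{\rm const}\cdot e^{1.1m(s-r)}$ for $s\geq r$.

The mode \eqref{mode} gives a solution $\epsilon\mathbf u_1=O(\epsilon e^{-0.9mr})$ of the linear system. For small $\epsilon$ the map
\begin{equation}
\mathbf v\mapsto-\int_r^\infty\Phi(r,s)\,\mathbf n(s,\epsilon\mathbf u_1+\mathbf v)\,ds
\end{equation}
is a contraction on a ball of radius $O(\epsilon^2)$ in the norm $\sup e^{1.8mr}|\mathbf v|$. Its fixed point gives a solution $\epsilon\mathbf u_1+\mathbf v$ of \eqref{frame} on which all the $\mathcal C_i$ tend to zero. Since $\mathcal C_5$ and $\mathcal C_6$ are constant, they vanish, and by \eqref{prop} so do the others. This proves the claim.

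We call this solution the \emph{tail}. On it $N=1+O(\epsilon^2)$, and
\begin{equation}
\gamma\equiv1-\frac{\langle X,Y\rangle^2}{\langle X,X\rangle\langle Y,Y\rangle}=\epsilon^2(1+\sigma)^2\,\mathrm K_1(mr)^2\,\big(1+O(\epsilon)\big),\qquad\dot\gamma<0 .
\end{equation}
When $\gamma>0$ the eigenvalues of $X^{-1}Y$ are not real, and $\gamma$ is the squared sine of their phase.

\subsection{From infinity to the horizon}

We continue the tail towards smaller $\rho$ by solving
\begin{equation}\label{control}
\dot X=P,\qquad \dot Y=NQ,\qquad \dot P=\alpha_1X+\alpha_2Y,\qquad \dot Q=-\sigma^{-1}\bar Y^{-1}\bar X\dot P ,
\end{equation}
where $N>0$, $\alpha_1$ and $\alpha_2$ are smooth functions that we are free to choose. The last right-hand side is symmetric, being a combination of $Y$ and $Y\bar XY$. By \eqref{lin}, the tail is a solution of this form. Every continuation obeys the first equation in \eqref{sum}, and hence
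\begin{equation}\label{Lw}
L=w-\diag(0,1+\sigma),\qquad \dot w=\det P+\sigma N\det Q .
\end{equation}
The antisymmetric part of $YL$ gives
\begin{equation}\label{area}
[Y,X,P]=(1+\sigma)\tilde B,
\end{equation}
where the bracket is the determinant of the three triples.

We use two kinds of step. In a \emph{flight}, $\alpha_1=\alpha_2=0$. Then $X$ and $Y$ move on straight lines, and both Einstein tensors are multiples of the identity. In a \emph{kick}, the $\alpha_i$ are narrow bumps with fixed integrals. As the width tends to zero, $X$, $Y$ and $w$ do not change, while $P$ jumps by any chosen element of the span of $X$ and $Y$. When $\tilde B\ne0$, a kick can therefore bring $P$ as close as we like to any solution of \eqref{area}. The value of $Q$ follows from \eqref{Lw}.

Call $(X,Y)$ \emph{admissible} if $\langle X,X\rangle$, $\langle Y,Y\rangle$ and $\langle X,Y\rangle$ are positive and $\partial_\tau+\partial_\psi$ is spacelike for both. This condition is open. It makes both metrics Lorentzian and puts the eigenvalues of $K$ in the right half-plane. We shall pass near the points
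\begin{equation}\label{points}
X_0=(-1,0,2),\qquad X_1=(-2,3,-2),\qquad X_2=(36,0,-1),\qquad Y_*=(-1,3,-1).
\end{equation}
Their squares are $2,5,36,8$, and they give $\partial_\tau+\partial_\psi$ the norms $1,2,35,4$. Moreover
\begin{equation}
\langle X_0,X_1\rangle=1,\quad\langle X_1,X_2\rangle=35,\quad\langle X_0,Y_*\rangle=\tfrac12,\quad\langle X_1,Y_*\rangle=7,\quad\langle X_2,Y_*\rangle=\tfrac{35}2 .
\end{equation}
By bilinearity, the pair stays admissible when $Y$ runs from $X_0$ to $Y_*$ with $X=X_0$, and then $X$ runs along the polygon $X_0X_1X_2$ with $Y=Y_*$.

The continuation has five stages. A small number $n>0$ is fixed first, and then $\epsilon$ and $\theta_0$ much smaller than $n$. Each kick is made narrow enough once the steps before it are fixed. The words ``increasing'' and ``decreasing'' refer to the inward direction.

\emph{1. Leaving the tail.} At $\rho=2$ we have $X=X_0+O(\epsilon)$, $P,Q=(0,0,1)+O(\epsilon)$ and $Y-X=(0,(1+\sigma)\tilde B,0)+O(\epsilon^2)$. On a short interval we switch off the $\alpha_i$ and change $N$ slightly, so that it starts to increase. We do this gently enough that $\dot\gamma$ keeps its sign. On a much shorter interval we raise $N$ to $2$. Then we kick $P$ by $\sigma(Y-X)/[(1+\sigma)\tilde B]$, keeping $\gamma>0$. The result is
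\begin{equation}
P=(0,\sigma,1)+O(\epsilon),\qquad Q=(0,-1,1)+O(\epsilon).
\end{equation}

\emph{2. Moving $f$.} Next comes a flight in which $\rho$ drops by $\theta_0$ and $\tilde\rho$ drops by $3$. Then $X$ stays near $X_0$, while $Y=(-1,s,2-s)+O(\epsilon)$ with $0\leq s\leq3$. We let $N$ increase until $s=3/2$ and decrease from there on, with $\dot N\neq0$ except at the maximum. It is of order $1/\theta_0$ for $1\le s\le2$, and equals $n$ at the end of the flight. It then stays in $(n/2,n]$ until the last flight of stage 5.

\emph{3. Moving $g$.} This stage is used only for $\sigma>-1$. Two kicks and two flights carry $X$ to $X_1$ and then to $X_2$, up to small errors. A flight from $X_i$ to $X_{i+1}$ of length $\Delta\rho$ has $P=(X_i-X_{i+1})/\Delta\rho$. For $Y=Y_*$, condition \eqref{area} gives
\begin{equation}
\Delta\rho=\frac{[Y_*,X_{i+1},X_i]}{3(1+\sigma)}=\frac{3}{1+\sigma}\quad\text{and}\quad\frac{37}{1+\sigma}.
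\end{equation}
Both lengths are positive, so the flights are possible. Since $Q$ stays bounded, $Y$ moves only by $O(n)$. Near $X_2$ the entry $B$ crosses zero transversally. We stop where
\begin{equation}\label{Bd}
B=-\sigma\delta,\qquad 0<\delta\ll n .
\end{equation}
For $\sigma<-1$, \eqref{Bd} already holds at the end of stage 2, with $X$ near $X_0$ and $\delta\simeq\theta_0+\epsilon\sqrt2\,\mathrm K_1(\sqrt2m)$.

\emph{4. Adjusting $w$.} Kick $P$ by $\nu V$, with $V$ in the span of $X$ and $Y$, and fly for a length $\lambda/\nu^2$. As $\nu\to\infty$, the points $X$ and $Y$ do not move, and the change in $w$ tends to
\begin{equation}
-\lambda\det V\,\Big(1+\frac{N\det X}{\sigma\det Y}\Big).
\end{equation}
The last factor is positive for small $n$. For $\sigma<0$ take $V=X$, which has negative determinant. For $\sigma>0$ take $V=X-2Y$, which is close to $(38,-6,1)$ and has positive determinant. In both cases we can make $-\sigma w$ as large as we wish, by choosing $\lambda$ and then $\nu$, while keeping \eqref{Bd}.

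\emph{5. Reaching the horizon.} Let $\sigma>-1$ and $E=(1,0,0)$. We want a last flight, of lengths $\theta$ in $\rho$ and $\tilde\theta$ in $\tilde\rho$, which ends at $a\theta E$ and $\tilde a\tilde\theta E$ with $a,\tilde a>0$. Thus
\begin{equation}\label{target}
P=X/\theta-aE,\qquad Q=Y/\tilde\theta-\tilde aE,
\end{equation}
where $X$ and $Y$ are the values at the start of the flight. We shall see that $\partial_\psi$ has the same surface gravity $\kappa_0$ in both metrics if
\begin{equation}\label{thetas}
\theta=aC^2/\kappa_0^2,\qquad\tilde\theta=\tilde a\tilde C^2/\kappa_0^2 .
\end{equation}
With these values, \eqref{target} is compatible with \eqref{Lw} precisely when
\begin{equation}\label{close}
aB+\sigma\tilde a\tilde B=0,\qquad aC+\sigma\tilde a\tilde C=-|1+\sigma|,\qquad
\kappa_0^2\left[\frac{\langle X,X\rangle}{aC^2}+\sigma\frac{\langle Y,Y\rangle}{\tilde a\tilde C^2}\right]=1+\sigma-w .
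\end{equation}
Here $C$ and $\tilde C$ are close to $-1$, and $\tilde B$ is close to $3$. By \eqref{Bd}, the first two equations give $a\simeq|1+\sigma|$ and $\tilde a=a\delta/\tilde B$, both positive. For small $\delta$ the square bracket has the sign of $\sigma$. After stage 4, the third equation has a solution $\kappa_0>0$, as large as we wish.

For $\sigma<-1$ we take $E=(0,0,1)$. The same formulas hold with $\partial_\tau,A,\tilde A$ in place of $\partial_\psi,C,\tilde C$, and with $-w$ in place of $1+\sigma-w$.

The last kick must produce \eqref{target} exactly. Equations \eqref{close} define the target $P_*$ as a smooth function of $(X,Y,w)$. Both $P$ and $P_*$ obey \eqref{area}, so at the end of the kick $P-P_*$ lies in the span of $X$ and $Y$. Let $\zeta\in\mathbb R^2$ be the two strengths of the kick. As its width tends to zero, the two components of $P-P_*$ tend to $\zeta-\zeta_*$ for some $\zeta_*$, uniformly on a disk about $\zeta_*$. By Brouwer's theorem they vanish for some $\zeta$ if the kick is narrow enough. Then $Q$ takes its target value by \eqref{Lw}.

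Finally, $\tilde\theta/\theta=O(\delta)$ is smaller than $n/2$. We can therefore let $N$ go on decreasing, with a positive final value and mean $\tilde\theta/\theta$. Both metrics then reach their end points at the same value $\rho_h$. The pair is admissible until then, because $\langle E,X\rangle$ and $\langle E,Y\rangle$ are positive and $\langle E,E\rangle=0$. We prolong this flight slightly beyond $\rho_h$.

To see that the end point is a regular horizon, let $\sigma>-1$ and $\varrho=\rho-\rho_h$. Along the last flight, $g_{\tau\tau}=a\theta+O(\varrho)$, $g_{\tau\psi}=B\varrho/\theta$, $g_{\psi\psi}=C\varrho/\theta$ and $1/g_{\rho\rho}=4a|C|\varrho+O(\varrho^2)$. Put $\xi^\pm=\sqrt\varrho\,e^{\pm\kappa_0\psi}$. Then $\varrho=\xi^+\xi^-$ and $\varrho\,d\psi$ are smooth, and
\begin{equation}
d\xi^+d\xi^-=\frac{d\varrho^2}{4\varrho}-\kappa_0^2\,\varrho\,d\psi^2 .
\end{equation}
By \eqref{thetas}, up to smooth terms which vanish at $\xi^\pm=0$,
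\begin{equation}
dg^2=\frac{d\xi^+d\xi^-}{a|C|}+a\theta\,d\tau^2,\qquad df^2=N(\rho_h)\frac{d\xi^+d\xi^-}{\tilde a|\tilde C|}+\tilde a\tilde\theta\,d\tau^2 .
\end{equation}
Both metrics are smooth across the same bifurcate horizon. For $\sigma<-1$ one exchanges $\tau$ and $\psi$.

\subsection{The potential}

Along the pair just built, define $F$ by \eqref{sum} and $\Theta=-\sigma N\mathcal G(f)$. Then \eqref{eom} holds identically. We must show that these are the value and the derivative of a single function of $(I_1,I_2,I_3)$. This takes three facts.

\emph{(i) $\Theta=\sum_nc_nK^n$ with smooth coefficients $c_n(\rho)$.} By \eqref{eom}, $\Theta$ is self-adjoint for both metrics, so it commutes with $K$. During a flight $\Theta$ is a multiple of the identity, and the Cayley--Hamilton theorem provides the $c_n$.

Everywhere else the minimal polynomial of $K$ has degree three. On the tail and in stage 1, this is because $K$ has one real and two nonreal eigenvalues. At the later kicks, $X^{-1}Y$ is not a multiple of the identity by \eqref{area}, and for small $n$ its eigenvalues differ from the radial one, $N^2/\det(X^{-1}Y)$. At such points $K,K^2,K^3$ form a basis of the matrices commuting with $K$. The $c_n$ are then unique and smooth, and the two definitions agree where both apply.

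\emph{(ii) $\dot F=\sum_nc_n\dot I_n$.} The radial Bianchi identity is $(\sqrt{-g}\,\mathcal G^\rho{}_\rho)^{\displaystyle\cdot}=\frac12\sqrt{-g}\,\tr(\mathcal Gg^{-1}\dot g)$, and similarly for $f$. Add the two with weights $1$ and $\sigma$, and use \eqref{eom} and the constancy of $\sqrt{-g}$. This gives
\begin{equation}
\dot F=\tr\big[\Theta(f^{-1}\dot f-g^{-1}\dot g)\big]=\tr(\Theta K^{-1}\dot K)=\sum_nc_n\dot I_n .
\end{equation}

\emph{(iii) The curve $\rho\mapsto(I_1,I_2,I_3)$ is injective, has nonzero velocity, and avoids its limit point at $\rho=\infty$.} Note that $N$ is a smooth function of the invariants. So are $\gamma$ and $\tr X^{-1}Y$ wherever $K$ has nonreal eigenvalues, since the radial eigenvalue is real.

The curve has an outer part with $\dot\gamma\neq0$ and $N\simeq1$, a rising part on which $N$ increases, and a falling part on which $N$ decreases. Each part is injective, and the first two overlap. Beyond the overlap, a point of the rising part has either $N\geq2$ or a larger $\gamma$ than any point before the overlap. So the first two parts together are injective.

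A point of the falling part can meet them only if its $N$ exceeds $1/2$. It then lies in stage 2, with $s>3/2$. In that stage, up to small errors,
\begin{equation}
\gamma=\frac{7s^2}{8(s^2-s+2)},\qquad \tr X^{-1}Y=2-\frac s2 .
\end{equation}
For $1\le s\le2$ the second formula may be differentiated, because $N$ is large there. Thus $\gamma>0$ at our point, and its $\tr X^{-1}Y$ is smaller than at any point of the first two parts. It cannot meet them. The same derivative shows that the velocity is nonzero at the maximum of $N$. Lastly, wherever $N=1$ we have $\gamma>0$, so the curve avoids the invariants of $K=1$.

By admissibility, $F_0$ is a smooth function of the invariants near the curve. The differences $F-F_0$ and $c_n-\partial F_0/\partial I_n$ vanish on the tail, $\rho\geq2$. By (iii), the compact arc $\rho\leq3$ has a tubular neighborhood. In it define $\delta F$ to be affine on each normal disk, with value $F-F_0$ and normal derivative given by $c_n-\partial F_0/\partial I_n$. By (ii) its tangential derivative is correct too.

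Now multiply $\delta F$ by a cutoff in the normal directions, and by another at the inner end, behind the horizon. If the tube is thin enough, the support misses the closure of the arc $\rho\geq3$. The pair then solves \eqref{eom} for $F_0+\delta F$, on the whole exterior and in a neighborhood of the horizon.

\subsection{Global structure and thermodynamics}

Choose $M>0$ and $J$, and set
\begin{equation}
\tau=\sqrt M\,t+\frac{J}{\sqrt M}\,\varphi,\qquad\psi=\sqrt M\,\varphi,\qquad\varphi\sim\varphi+2\pi .
\end{equation}
This does not change the invariants, so one potential serves for all $M$ and $J$. With $\hat r^2=Mr^2-J^2/M$, both metrics differ by exponentially small terms from
\begin{equation}
-M\,dt^2-2J\,dt\,d\varphi+\hat r^2d\varphi^2+\frac{d\hat r^2}{M+J^2/\hat r^2}=-M\,du^2-2\,du\,d\hat r-2J\,du\,d\phi+\hat r^2d\phi^2 ,
\end{equation}
where $u-t$ and $\phi-\varphi$ are functions of $\hat r$. Hence \eqref{fall} holds, with $M_g=M_f=M$ and $J_g=J_f=J$.

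For $J/M$ near $1$, admissibility makes $\partial_\varphi$ spacelike for both metrics, so $t$ is a common time function on the exterior. The end points $a\theta E$ and $\tilde a\tilde\theta E$ are of order $\kappa_0^{-2}$. For large $\kappa_0$, the circles therefore shrink along the last flight in both metrics. Behind the future horizon $\rho$ is a time coordinate which decreases to the future, so the circles there are trapped.

The charges are $\mathcal E=c(1-M)/24$ and $\mathcal J=cJ/12$. For $c>0$ the generator is proportional to $\partial_\psi$, and \eqref{br2} gives
\begin{equation}\label{Srot}
\Omega=-\frac MJ,\qquad T=\frac{\kappa_0M^{3/2}}{2\pi J},\qquad S=\frac{2\pi}{\kappa_0}\,\mathcal J\sqrt{\frac{c}{c-24\mathcal E}} .
\end{equation}
For $c<0$ it is proportional to $\partial_\tau$, and \eqref{br1} gives
\begin{equation}
\Omega=0,\qquad T=\frac{\kappa_0\sqrt M}{2\pi},\qquad S=\frac{\pi|c|\sqrt M}{6\kappa_0}.
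\end{equation}
In both cases $S>0$, which completes the proof of the theorem. Direct substitution shows that both families obey the first law, $\delta\mathcal E=T\delta S+\Omega\,\delta\mathcal J$.

\section{Conclusions}

A regular horizon is compatible with the BMS fall-off conditions and a nonzero central charge in three-dimensional bigravity. For a suitable potential, black holes with positive entropy exist at every $\sigma\neq0,-1$, and for $\sigma<-3$ there is an example in closed form. The joint vanishing of the entropy and the central charge observed in \cite{GP} follows from the conserved matrix \eqref{L} and holds for any potential.

For $c>0$, the entropy \eqref{Srot} depends on the charges in the same way as the Cardy-like entropy of flat cosmologies \cite{Barnich,BDFS}, with $24\mathcal E-c$ replaced by its opposite. The coefficient $1/\kappa_0$ depends on the potential and can be made arbitrarily small at fixed $c$. The asymptotic algebra alone therefore does not determine the entropy of these black holes.

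The potentials of section V are obtained from the solution and are not given in closed form. They are ghost-free near the vacuum, but elsewhere we expect them to propagate the Boulware--Deser mode \cite{BD}, like generic bimetric potentials. For $\sigma>0$ and $\beta_1,\beta_2\geq0$, section IV shows that black holes of this type do require a departure from \eqref{HR}. We have not decided whether exactly ghost-free theories with other signs of the couplings contain such black holes, and we have not studied stability.

\begin{thebibliography}{99}

\bibitem{BH} J.~D.~Brown and M.~Henneaux, Commun.\ Math.\ Phys.\ {\bf 104}, 207 (1986).

\bibitem{Strominger} A.~Strominger, JHEP {\bf 9802}, 009 (1998) [hep-th/9712251].

\bibitem{ABS} A.~Ashtekar, J.~Bi\v{c}\'ak and B.~G.~Schmidt, Phys.\ Rev.\ D {\bf 55}, 669 (1997) [gr-qc/9608042].

\bibitem{BC} G.~Barnich and G.~Comp\`ere, Class.\ Quant.\ Grav.\ {\bf 24}, F15 (2007) [gr-qc/0610130].

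\bibitem{Barnich} G.~Barnich, ``Entropy of three-dimensional asymptotically flat cosmological solutions,'' arXiv:1208.4371.

\bibitem{BDFS} A.~Bagchi, S.~Detournay, R.~Fareghbal and J.~Sim\'on, Phys.\ Rev.\ Lett.\ {\bf 110}, 141302 (2013) [arXiv:1208.4372].

\bibitem{Ida} D.~Ida, Phys.\ Rev.\ Lett.\ {\bf 85}, 3758 (2000) [gr-qc/0005129].

\bibitem{OTT} J.~Oliva, D.~Tempo and R.~Troncoso, JHEP {\bf 0907}, 011 (2009) [arXiv:0905.1545].

\bibitem{AKT} G.~Alka\c{c}, E.~Kilicarslan and B.~Tekin, ``Asymptotically flat black holes in 2+1 dimensions,'' arXiv:1601.06696.

\bibitem{FH} R.~Fareghbal and S.~M.~Hosseini, ``Holography of 3D asymptotically flat black holes,'' arXiv:1412.2569.

\bibitem{BTTT} G.~Barnich, C.~Troessaert, D.~Tempo and R.~Troncoso, ``Asymptotically locally flat spacetimes and dynamical black flowers in three dimensions,'' arXiv:1512.05410.

\bibitem{ISS} C.~J.~Isham, A.~Salam and J.~A.~Strathdee, Phys.\ Rev.\ D {\bf 3}, 867 (1971).

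\bibitem{BT} M.~Ba\~nados and S.~Theisen, JHEP {\bf 0911}, 033 (2009) [arXiv:0909.1163].

\bibitem{AAN} H.~R.~Afshar, M.~Alishahiha and A.~Naseh, ``On three dimensional bigravity,'' arXiv:0910.4350.

\bibitem{Goya} A.~F.~Goya, ``Anisotropic scale invariant spacetimes and black holes in Zwei-Dreibein Gravity,'' arXiv:1406.4771.

\bibitem{BCP} R.~Brito, V.~Cardoso and P.~Pani, ``Black holes with massive graviton hair,'' arXiv:1309.0818.

\bibitem{GV} R.~Gervalle and M.~S.~Volkov, ``Asymptotically flat hairy black holes in massive bigravity,'' arXiv:2008.13573.

\bibitem{GP} H.~A.~Gonz\'alez and M.~Pino, ``Asymptotically flat spacetimes in 3D bigravity,'' arXiv:1207.0882.

\bibitem{BGP} M.~Ba\~nados, A.~Gomberoff and M.~Pino, Phys.\ Rev.\ D {\bf 84}, 104028 (2011) [arXiv:1105.1172].

\bibitem{DJ} C.~Deffayet and T.~Jacobson, Class.\ Quant.\ Grav.\ {\bf 29}, 065009 (2012) [arXiv:1107.4978].

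\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Phys.\ Rev.\ Lett.\ {\bf 106}, 231101 (2011) [arXiv:1011.1232].

\bibitem{HR} S.~F.~Hassan and R.~A.~Rosen, JHEP {\bf 1202}, 126 (2012) [arXiv:1109.3515].

\bibitem{ZDG} E.~A.~Bergshoeff, S.~de Haan, O.~Hohm, W.~Merbis and P.~K.~Townsend, Phys.\ Rev.\ Lett.\ {\bf 111}, 111102 (2013) [arXiv:1307.2774].

\bibitem{Clement} G.~Cl\'ement, ``Black hole mass and angular momentum in 2+1 gravity,'' gr-qc/0301129.

\bibitem{CH} P.~V.~P.~Cunha and C.~A.~R.~Herdeiro, Phys.\ Rev.\ Lett.\ {\bf 124}, 181101 (2020) [arXiv:2003.06445].

\bibitem{BMV} V.~Baccetti, P.~Mart\'in-Moruno and M.~Visser, ``Null Energy Condition violations in bimetric gravity,'' arXiv:1206.3814.

\bibitem{BL} O.~Bechmann and O.~Lechtenfeld, Class.\ Quant.\ Grav.\ {\bf 12}, 1473 (1995) [gr-qc/9502011].

\bibitem{Montgomery} R.~Montgomery, ``Gauge theory of the falling cat,'' Fields Inst.\ Commun.\ {\bf 1}, 193 (1993).

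\bibitem{BD} D.~G.~Boulware and S.~Deser, Phys.\ Rev.\ D {\bf 6}, 3368 (1972).

\end{thebibliography}
\end{document}
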